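\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\newtheorem*{theoremc}{Theorem C}
\newtheorem*{theoremd}{Theorem D}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{The exact range of Hardy space and weak type estimates for Fourier integral operators with amplitudes in H\"ormander classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $T_{\phi,a}$ be a Fourier integral operator on $\R^n$ with a strongly non-degenerate phase $\phi\in\Phi^2$ and an amplitude $a\in S^m_{\rho,\delta}$, $0\le\rho,\delta\le1$. For each $0<p<\infty$ we find all $(m,\rho,\delta)$ for which every such operator is bounded from $h^p$ to $L^p$, and we solve the same problem for the weak type $(1,1)$. All critical cases are decided.

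When $p\le1$ and $\delta\ge\max\{\rho,1-\rho\}$, the critical order is
$$\frac{\rho-n}{p}+(n-1)\min\{\rho,\tfrac12\}+\frac{1-\delta}{2}.$$
For the forbidden class $S^m_{\rho,1}$ with $n\ge2$ and $\rho>0$, the estimate at the critical order is true for $p\le1$, false for $1<p\le2$, and true again for $2<p<\infty$. When $n\ge2$, the weak type $(1,1)$ holds at the critical order exactly when $\rho>0$, $\delta<1$ and $\delta\le\max\{\rho,1-\rho\}$.
\end{abstract}

\section{Introduction and main results}

The Fourier integral operator (FIO) with phase $\phi$ and amplitude $a$ acts on Schwartz functions by
$$T_{\phi,a}f(x)=\int_{\R^n}e^{i\phi(x,\xi)}a(x,\xi)\widehat f(\xi)\,d\xi .$$
The phase $x\cdot\xi$ gives the pseudo-differential operators (PDOs), and the phase $x\cdot\xi+|\xi|$ arises from the wave equation. See \cite[Chapter IX]{S93} for background.

We begin with the classes of amplitudes and phases. Let $m\in\R$ and $0\le\rho,\delta\le1$. The H\"ormander class $S^m_{\rho,\delta}$ is defined by the inequalities
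$$|\partial_\xi^\alpha\partial_x^\beta a(x,\xi)|\le C_{\alpha,\beta}(1+|\xi|)^{m-\rho|\alpha|+\delta|\beta|}.$$
The rough class $L^\infty S^m_\rho$ consists of the amplitudes that are measurable in $x$ and satisfy these inequalities for $\beta=0$.

We call a real function $\phi$, smooth for $\xi\ne0$ and positively homogeneous of degree one in $\xi$, an \emph{admissible phase} if
\begin{equation}\label{phase}
|\partial_\xi^\alpha\partial_x^\beta\phi|\le C_{\alpha,\beta}|\xi|^{1-|\alpha|}\quad(|\alpha|+|\beta|\ge2),\qquad
|\det\partial_x\partial_\xi\phi|\ge c_\phi>0.
\end{equation}
These are the usual condition $\phi\in\Phi^2$ and the strong non-degeneracy condition. When $n=1$ we also ask that $\phi(x,1)+\phi(x,-1)$ be bounded.

We write $h^p$ for the local Hardy space \cite{G79}, so that $h^p=L^p$ for $p>1$. The estimate under study is
\begin{equation}\label{main}
\|T_{\phi,a}f\|_{L^p}\le C\|f\|_{h^p}.
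\end{equation}
\emph{Throughout, phases are admissible, and when $p\le\frac n{n+1}$ the amplitude in \eqref{main} is assumed to have compact support in $x$.} The support condition and the extra condition for $n=1$ concern low frequencies, and neither can be dropped (Remark 4).

Seeger, Sogge and Stein \cite{SSS91} found the sharp local $L^p$ estimates for $\rho\ge\frac12$, $\delta=1-\rho$. For general classes, the following theorem is due to Dos Santos Ferreira and Staubach \cite{FS14} when $p=2$, to Castro, Israelsson and Staubach \cite{CIS21} when $1<p<\infty$, and to Israelsson, Mattsson and Staubach \cite{IMS23} when $p\le1$.

\begin{theorema}
If $0<p<\infty$, $\delta<1$ and $m\le-(n-\rho)|\frac1p-\frac12|-\frac n2(\delta-\rho)_+$, then \eqref{main} holds for $a\in S^m_{\rho,\delta}$.
\end{theorema}

Shen and Zhu \cite{SZ23} reduced the loss in $\delta$ for large $p$.

\begin{theoremb}
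If $2<p<\infty$, $\rho>0$, $\delta<1$ and $m\le-(n-\rho)(\frac12-\frac1p)-\frac np(\delta-\rho)_+$, then \eqref{main} holds for $a\in S^m_{\rho,\delta}$.
\end{theoremb}

Wang and He \cite{WH24} added the case $\rho=0$. For the forbidden value $\delta=1$, Ye, Zhang and Zhu \cite{YZZ24} proved the next result, which is our starting point.

\begin{theoremc}
If $0<p\le1$, $(n,\rho)\ne(1,1)$ and $m\le\frac{\rho-n}p+(n-1)\min\{\rho,\frac12\}$, then \eqref{main} holds for $a\in L^\infty S^m_\rho$, and hence for $a\in S^m_{\rho,1}$.
\end{theoremc}

Zhu and Li \cite{ZL24} then showed that for $p=1$, $0<\rho<1$ and $\delta\ge\max\{\rho,1-\rho\}$, this order can be raised by $\frac{1-\delta}2$ for $a\in S^m_{\rho,\delta}$. By interpolation they improved Theorem A for $1<p<2$.

On $L^1$, PDOs of the critical order are of weak type when $\rho>0$ and $\delta<1$ \cite{F70,AH90}, and need not be when $\rho=0$ and $\delta=1$ \cite{GZ22}. For FIOs there is Tao's theorem \cite{T04}.

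\begin{theoremd}
Let $n\ge2$, and let $a\in S^{(1-n)/2}_{1,0}$ vanish for $x$ outside a ball $B$. Then $T_{\phi,a}$ is of weak type $(1,1)$. The bound depends only on $n$, $B$, $c_\phi$, finitely many seminorms of $a$ and finitely many derivatives of $\phi$ on $2B\times S^{n-1}$.
\end{theoremd}

For the dependence of the bound see \cite[Section 2]{T04} and \cite{CR21}.

To state our results, put
$$\rho_0=\min\{\rho,\tfrac12\},\qquad\sigma=\min\{\rho,1-\rho\},\qquad\kappa=(n-1)(\delta-1+\sigma)_+,$$
and define
\begin{equation}\label{mp}
m_p=m_p(\rho,\delta)=-(n-\rho)\Big|\frac1p-\frac12\Big|-\frac{n(\delta-\rho)_+}{\max\{p,2\}}+\kappa\Big(\frac1{\max\{p,1\}}-\frac12\Big)_+ .
\end{equation}

\begin{theorem}\label{t1}
Let $n\ge1$, $0\le\rho,\delta\le1$ and $0<p<\infty$. The estimate \eqref{main} holds for every admissible $\phi$ and every $a\in S^m_{\rho,\delta}$ if and only if either $m<m_p$, or $m=m_p$ and one of the following is true:
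\begin{itemize}
\item[(i)] $\delta<1$;
\item[(ii)] $\delta=1$, $p\le1$ and $(n,\rho)\ne(1,1)$;
\item[(iii)] $\delta=1$, $p>2$, $n\ge2$ and $\rho>0$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{t2}
Let $n\ge1$ and $0\le\rho,\delta\le1$. The operator $T_{\phi,a}$ is of weak type $(1,1)$ for every admissible $\phi$ and every $a\in S^m_{\rho,\delta}$ if and only if either $m<m_1$, or
$$m=m_1,\qquad\rho>0,\qquad\delta<1,\qquad\kappa=0.$$
\end{theorem}

Here $\kappa=0$ means that $n=1$ or $\delta\le\max\{\rho,1-\rho\}$. Like Theorem C, case (iii) of Theorem \ref{t1} needs no regularity in $x$.

\begin{theorem}\label{t3}
Let $n\ge2$, $0<\rho\le1$, $2<p<\infty$ and $m=m_p(\rho,1)$. If $a\in L^\infty S^m_\rho$, then $T_{\phi,a}$ is bounded on $L^p$.
\end{theorem}

\textbf{Remark 1.} For $p\le1$ and $\delta\ge\max\{\rho,1-\rho\}$, formula \eqref{mp} becomes
$$m_p=\frac{\rho-n}p+(n-1)\rho_0+\frac{1-\delta}2 .$$
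This exceeds the order in Theorem C by $\frac{1-\delta}2$ and the order in Theorem A by $\frac\kappa2$. The new estimates in Theorem \ref{t1} are case (iii) and the case $p<1$, $\kappa>0$, $\delta<1$. The other critical estimates are the results quoted above.

\textbf{Remark 2.} Sharpness was known in special cases, such as the classes of \cite{SSS91} and the cases in which a PDO is extremal. Theorem \ref{t1} shows that the orders in Theorems B and C and in \cite{ZL24} are sharp for all values of the parameters. Sharpness refers to the whole class of phases; a particular phase may allow a larger order.

\textbf{Remark 3.} Theorem \ref{t2} gives the weak type $(1,1)$ for $S^{(\rho-n)/2}_{\rho,\delta}$ when $\delta\le\rho$ and $0<\rho<1$. Thus Tao's theorem extends to all the classes of \cite{SSS91}. On the other hand, the weak type $(1,1)$ fails for $S^{m_1}_{\rho,1}$ for every $n$ and $\rho$.

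\textbf{Remark 4.} Let $a=a(\xi)$ be a cutoff equal to $1$ near the origin, and let $\widehat f(0)\ne0$. If $\phi=x\cdot\xi+|\xi|$, then $|T_{\phi,a}f(x)|\approx|x|^{-n-1}$ at infinity. This is the known obstruction for $p\le\frac n{n+1}$. If $n=1$, $\phi=x\xi$ for $\xi>0$ and $\phi=2x\xi$ for $\xi<0$, then \eqref{phase} holds, but $T_{\phi,a}f(x)=\frac{i\widehat f(0)}{2x}+O(x^{-2})$ is not integrable. This is why we impose the extra condition when $n=1$, also in the theorems quoted above.

\medskip
Our upper bounds rest on one weighted inequality, Lemma \ref{key}. It combines the integration by parts used in \cite{SSS91,YZZ24} with an $L^2$ gain on a single sector. Such a gain was found by Zhu and Li \cite{ZL24} for $\delta\ge\max\{\rho,1-\rho\}$. Theorem \ref{t3} adapts the sharp function method of Pramanik, Rogers and Seeger \cite{PRS11}, who treated classical FIOs. For the weak type estimate with $\rho<1$ we use Fefferman's $L^2$ method \cite{F70}, but we select cubes by side length instead of volume, in the spirit of Christ \cite{C88}. The main counterexamples come from one construction, Lemma \ref{block}, in which the amplitude is built from the wave packets of the test function.

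Section 2 contains the lemmas. Sections 3 and 4 prove the positive results, and Section 5 proves the negative ones. Two standard lemmas are proved in the appendices.

We write $A\lesssim B$ for $A\le CB$, and $A\approx B$ when also $B\lesssim A$. In the upper bounds, $C$ depends only on the parameters and on finitely many of the constants in the hypotheses on $a$ and $\phi$.

\section{Some notations and lemmas}

Let $B_r$ be the ball of radius $r$ about the origin, $\ell(Q)$ the side length of a cube $Q$, and $\mathcal M$ the Hardy--Littlewood maximal operator. Put $m_\infty=\frac{\rho-n}2$. Then $m_p$ is affine in $1/p$ on each of the ranges $p\le1$, $1\le p\le2$ and $2\le p\le\infty$. Note that $\rho+\sigma=2\rho_0$.

Fix $\Psi_0\in C_c^\infty(B_2)$ equal to $1$ on $B_1$, and let $\Psi_j(\xi)=\Psi_0(2^{-j}\xi)-\Psi_0(2^{1-j}\xi)$ for $j\ge1$. Fix also $\widetilde\Psi\in C_c^\infty(\{\frac13<|\xi|<3\})$ equal to $1$ for $\frac12\le|\xi|\le2$. Set
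$$a_j=a\Psi_j,\qquad T_j=T_{\phi,a_j},\qquad K_j(x,y)=\int e^{i(\phi(x,\xi)-y\cdot\xi)}a_j(x,\xi)\,d\xi .$$
In Sections 2--4 we always write $\lambda=2^j$.

For $\omega\in S^{n-1}$ let $z_\omega=z_\omega(x,y)=\nabla_\xi\phi(x,\omega)-y$. By \eqref{phase} and Hadamard's theorem, $x\mapsto z_\omega$ is a bi-Lipschitz diffeomorphism of $\R^n$, uniformly in $\omega$ and $y$. Admissibility also gives $|z_\omega-z_{e_n}|\lesssim1$.

\begin{lemma}\label{low}
If $a\in L^\infty S^m_\rho$, then $T_0$ is bounded on $L^p$ for $1\le p\le\infty$ and satisfies \eqref{main} for $0<p\le1$.
\end{lemma}

This is known (see \cite{FS14,IMS23}); a proof is in Appendix A. The next lemma is the standard $TT^*$ bound.

\begin{lemma}[{\cite[Lemma 2.5]{YZZ24}}]\label{l2}
If $a\in L^\infty S^m_\rho$, then $\|T_jf\|_2\lesssim\lambda^{m+n(1-\rho)/2}\|f\|_2$.
\end{lemma}

We measure the distance to the singular support of the kernel by the Lipschitz function
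$$d(x,y)=\min_{\omega\in S^{n-1}}\big(|\omega\cdot z_\omega|+\min\{|z_\omega|,|z_\omega|^2\}\big).$$
The following are versions of the exceptional sets in \cite{SSS91,YZZ24}:
\begin{align*}
P_r(Q)&=\{x: d(x,y)\le r\text{ for some }y\in Q\},\\
P_r^*(Q)&=\{y: d(x,y)\le r\text{ for some }x\in Q\}.
\end{align*}

\begin{lemma}\label{geom}
If $\ell(Q)\le r$, then $|P_r(Q)|+|P_r^*(Q)|\lesssim r+r^n$.
\end{lemma}

\begin{proof}
Since $d$ is Lipschitz, it suffices to bound the measure of $\{d\le r\}$ in one variable with the other fixed. If $r\ge1$, then $d\le r$ implies $|z_{e_n}|\lesssim r$, which gives $O(r^n)$.

If $r<1$, then $|\omega\cdot z_\omega|\le r$ and $|z_\omega|\le r^{1/2}$ for some $\omega$. The function $\xi\mapsto\phi(x,\xi)-y\cdot\xi$ has value $\omega\cdot z_\omega$ and gradient $z_\omega$ at $\omega$. By Taylor's formula, $|\omega'\cdot z_{\omega'}|\lesssim r$ and $|z_{\omega'}|\lesssim r^{1/2}$ for some $\omega'$ in a fixed $r^{1/2}$-net of the sphere. The net has $O(r^{-(n-1)/2})$ points, and each contributes measure $O(r^{(n+1)/2})$.
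\end{proof}

\begin{lemma}\label{key}
Let $j\ge1$ and $N\in\mathbb N$.

(a) If $a\in S^m_{\rho,\delta}$, then for all $y\in\R^n$ and all smooth $g$,
\begin{multline*}
\int(1+\lambda^\rho d(x,y))^N\Big|\int e^{i(\phi(x,\xi)-y\cdot\xi)}a_j(x,\xi)g(\xi)\,d\xi\Big|\,dx\\
\lesssim\lambda^{m-m_1-\frac n2}\sum_{|\alpha|\le2(N+n)}\lambda^{\rho|\alpha|}\|\partial^\alpha g\|_{L^2(B_{2\lambda})}.
\end{multline*}
In particular,
\begin{equation}\label{kx}
\int(1+\lambda^\rho d(x,y))^N|K_j(x,y)|\,dx\lesssim\lambda^{m-m_1}.
\end{equation}

(b) If $a\in L^\infty S^m_\rho$, then for all $x\in\R^n$,
\begin{equation}\label{ky}
\int(1+\lambda^\rho d(x,y))^N|K_j(x,y)|\,dy\lesssim\lambda^{m-m_\infty}.
\end{equation}
\end{lemma}

\begin{proof}
Take the usual homogeneous partition of unity $\{\psi_\omega\}$ subordinate to $O(\lambda^{(n-1)\rho_0})$ boundedly overlapping circular cones with axes $\omega$ and aperture $c\lambda^{-\rho_0}$. Let $A_\omega$ be the part of such a cone where $\lambda/2\le|\xi|\le2\lambda$. The matrix $\partial_x\partial_\xi\phi(x,\cdot)$ is uniformly invertible and varies by $O(c)$ on a cone. So for a small fixed $c$,
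\begin{equation}\label{sep}
|\nabla_x\phi(x,\xi)-\nabla_x\phi(x,\eta)|\approx|\xi-\eta|,\qquad\xi,\eta\in A_\omega .
\end{equation}

Let $h=\phi(x,\xi)-\xi\cdot\nabla_\xi\phi(x,\omega)$ and $\partial_\omega=\omega\cdot\nabla_\xi$. On $A_\omega$ we have
\begin{equation}\label{h}
|\partial_\omega^k\partial_\xi^\alpha\partial_x^\beta h|+|\partial_\omega^k\partial_\xi^\alpha\psi_\omega|\lesssim\lambda^{-k\rho-|\alpha|\rho_0},\qquad k+|\alpha|\ge1 .
\end{equation}
Indeed, $\partial_x^\beta h$ is homogeneous of degree one and vanishes to second order on the ray through $\omega$. So the first term is $O(\lambda^{1-k-|\alpha|-(2-|\alpha|)_+\rho_0})$. By homogeneity the second is $O(\lambda^{-k-|\alpha|(1-\rho_0)})$. Now use $\rho\le2\rho_0\le1$.

Put
$$W=1+\lambda^{2\rho}(\omega\cdot z_\omega)^2+\lambda^{2\rho_0}|z_\omega|^2,\qquad V=\lambda^{-\rho-(n-1)\rho_0}.$$
Then
$$1+\lambda^\rho d\lesssim W,\qquad\int W^{-n}dx+\int W^{-n}dy\lesssim V,\qquad|\partial_x^\beta W^{-n}|\lesssim\lambda^{\rho|\beta|}W^{-n}.$$
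Let $F_\omega=\int e^{iz_\omega\cdot\xi}e^{ih}a_j\psi_\omega g\,d\xi$. Integrate by parts $N+n$ times with the operator $1-\lambda^{2\rho}\partial_\omega^2-\lambda^{2\rho_0}\Delta_\xi$, and then return $e^{ih}$ to the phase. This gives
\begin{equation}\label{ibp}
W^{N+n}F_\omega=\sum_{|\alpha|\le2(N+n)}\int e^{i(\phi(x,\xi)-y\cdot\xi)}c_\alpha(x,\xi)\,\lambda^{\rho|\alpha|}\partial^\alpha g(\xi)\,d\xi .
\end{equation}
The $c_\alpha$ do not depend on $y$ or $g$ and are supported in $\xi\in A_\omega$. By \eqref{h}, $|c_\alpha|\lesssim\lambda^m$, and in case (a) also $|\partial_x^\beta c_\alpha|\lesssim\lambda^{m+\delta|\beta|}$.

For (b), take $g=1$. The Cauchy--Schwarz inequality and Plancherel's theorem in $y$ give $\int W^N|F_\omega|\,dy\lesssim V^{1/2}\lambda^m|A_\omega|^{1/2}$. The sum over $\omega$ is $O(\lambda^{m+(n-\rho)/2})$.

For (a) we may assume $\delta\ge\rho$, since $m_1$ is constant for $\delta\le\rho$. All $x$-derivatives of $\phi(x,\xi)-\phi(x,\eta)$ of positive order are $O(|\xi-\eta|)$. By \eqref{sep}, integration by parts in $x$ gives
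$$\Big|\int e^{i(\phi(x,\xi)-\phi(x,\eta))}c_\alpha(x,\xi)\overline{c_\alpha(x,\eta)}\,W^{-n}dx\Big|\lesssim\lambda^{2m}V(1+\lambda^{-\delta}|\xi-\eta|)^{-2n}.$$
The set $A_\omega$ lies in a box with one side $O(\lambda)$ and $n-1$ sides $O(\lambda^{1-\rho_0})$. So the integral of the right side over $\xi\in A_\omega$ is $O(\lambda^{2m+e})$, where
$$e=\delta-\rho+(n-1)(\min\{\delta,1-\rho_0\}-\rho_0)=n(\delta-\rho)-\kappa=\rho-n-2m_1 .$$
The middle equality is checked separately for $\rho\le\frac12$ and $\rho\ge\frac12$. By \eqref{ibp} and Schur's test,
\begin{align*}
\int W^N|F_\omega|\,dx&\lesssim V^{1/2}\Big(\int W^{-n}|W^{N+n}F_\omega|^2dx\Big)^{1/2}\\
&\lesssim V^{1/2}\lambda^{m-m_1+\frac{\rho-n}2}\sum_\alpha\lambda^{\rho|\alpha|}\|\partial^\alpha g\|_{L^2(A_\omega)}.
\end{align*}
Sum over $\omega$ by the Cauchy--Schwarz inequality. Since $\lambda^{(n-1)\rho_0}V=\lambda^{-\rho}$, this proves (a).
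\end{proof}

For weak type estimates we use Kolmogorov's equivalence
\begin{equation}\label{kol}
\|u\|_{L^{1,\infty}}^{1/2}\approx\sup_{0<|E|<\infty}|E|^{-1/2}\int_E|u|^{1/2}
\end{equation}
and the following standard lemma, proved in Appendix B.

\begin{lemma}\label{sq}
Let $u_1,\dots,u_J$ be Schwartz functions with $\widehat{u_j}$ supported in $\{C^{-1}2^j\le|\xi|\le C2^j\}$. Then, uniformly in $J$,
$$\Big\|\sum_ju_j\Big\|_{L^{1,\infty}}\lesssim\Big\|\Big(\sum_j|u_j|^2\Big)^{1/2}\Big\|_{L^{1,\infty}}.$$
\end{lemma}

\section{Proof of Theorem \ref{t3} and of the sufficiency in Theorem \ref{t1}}

By Lemma \ref{low}, only the terms with $j\ge1$ need attention. In this section and the next we take finite sums in $j$ and prove bounds independent of their length. Fatou's lemma then gives the results.

\subsection{Case: $p\le1$ and $m=m_p$}

Put $s=n(\frac1p-\frac12)$. Lemma \ref{geom} gives $\int(1+\lambda^\rho d(x,y))^{-n-1}dx\lesssim\lambda^{-\rho}$. Hence, by H\"older's inequality, for large $N$,
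$$\|F\|_p\lesssim\lambda^{-\rho(\frac1p-1)}\int(1+\lambda^\rho d(x,y))^N|F(x)|\,dx.$$
Since $m_p=m_1-(n-\rho)(\frac1p-1)$, Lemma \ref{key}(a) yields, for compactly supported $b\in L^2$ and any $y$,
\begin{equation}\label{piece}
\|T_jb\|_p\lesssim\lambda^{-s}\sum_{|\alpha|\le2(N+n)}\lambda^{\rho|\alpha|}\big\|\partial^\alpha(e^{iy\cdot\xi}\,\widehat b)\big\|_{L^2(B_{2\lambda})}.
\end{equation}

Let $b$ be an $h^p$ atom. Thus $b$ is supported in $y+B_r$ and $\|b\|_2\le r^{-s}$. If $r<1$, its moments of order less than $k=\lfloor n(\frac1p-1)\rfloor+1$ vanish.

When $\lambda r\le1$, Taylor's formula gives $|\partial^\alpha(e^{iy\cdot\xi}\widehat b)|\lesssim\lambda^{-|\alpha|}(\lambda r)^k\|b\|_1$ on $B_{2\lambda}$. So
\begin{equation}\label{small}
\|T_jb\|_p\lesssim(\lambda r)^{k-n(\frac1p-1)}.
\end{equation}
When $\lambda r>1$, cut $b$ into $O((1+\lambda^\rho r)^n)$ pieces $b_i$ supported in disjoint cubes of side $\lambda^{-\rho}$. Apply \eqref{piece} to $b_i$ with $y$ the center of its cube. By Plancherel's theorem, $\|T_jb_i\|_p\lesssim\lambda^{-s}\|b_i\|_2$. Therefore
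\begin{equation}\label{large}
\|T_jb\|_p\lesssim\lambda^{-s}\Big(\sum_i\|b_i\|_2^p\Big)^{1/p}\lesssim\lambda^{-s}(1+\lambda^\rho r)^s\|b\|_2\le\big((\lambda r)^{-1}+\lambda^{\rho-1}\big)^s .
\end{equation}

If $\rho<1$, these bounds give $\sum_j\|T_jb\|_p^p\lesssim1$, and \eqref{main} follows from the atomic decomposition \cite{G79}. If $\rho=1$, cases (i) and (ii) are contained in Theorems A and C.

\subsection{Case: $m<m_p$}

If $p\le1$, then \eqref{small} and \eqref{large}, which are valid for all $\rho$, show that $\|T_jb\|_p\lesssim\lambda^{m-m_p}$ for every atom $b$.

If $p>1$ and $\delta=1$, then \eqref{kx}, Lemma \ref{l2} and \eqref{ky} give $\|T_j\|_{L^q\to L^q}\lesssim\lambda^{m-m_q}$ for $q=1,2,\infty$, and hence for $q=p$.

In both cases we sum a geometric series. The case $p>1$, $\delta<1$ follows from the next one.

\subsection{Case: $1<p<\infty$, $\delta<1$ and $m=m_p$}

For $p=2$ this is Theorem A. For $1<p<2$, as in \cite{ZL24}, apply analytic interpolation to the amplitudes $a(x,\xi)(1+|\xi|^2)^z$ between $p=1$ and $p=2$. For $p>2$ and $\rho>0$ it is Theorem B.

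The case $p>2$, $\rho=0$ is due to \cite{WH24}; here is a short proof. By analytic interpolation it suffices to prove boundedness from $L^\infty$ to $BMO$ when $m=-\frac n2$. Let $\|f\|_\infty\le1$ and $\ell(Q)=r$. Applying \eqref{ky} to the amplitude $\nabla_xa+ia\nabla_x\phi$ gives $\|\nabla T_jf\|_\infty\lesssim\lambda$.

Suppose that $\lambda^{-1}\le r\le\lambda^{-\delta}$. Repeat the Schur test in Lemma \ref{key}, with $W^{-n}$ replaced by a bump function adapted to $Q$. There are $O(1)$ cones, and the kernel is $O(\lambda^{-n}r^n(1+r|\xi-\eta|)^{-2n})$. So $\|T_j\|_{L^2\to L^2(Q)}\lesssim\lambda^{-n/2}$. Split $f$ along $P_A^*(Q)$ with $A=(\lambda r)^{1/2}$. Lemma \ref{geom} and \eqref{ky} give
$$\frac1{|Q|}\int_Q|T_jf|\lesssim(\lambda r)^{-n/2}A^{n/2}+A^{-n/2}\lesssim(\lambda r)^{-n/4}.$$
A larger cube can be covered by cubes of side $\lambda^{-\delta}$. Thus for every $Q$ the mean oscillation of $T_jf$ is
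$$O\big(\min\{\lambda r,(\lambda r)^{-n/4}\}+\lambda^{-n(1-\delta)/4}\big),$$
which is summable in $j$ uniformly in $r$.

\subsection{Case: $2<p<\infty$, $\delta=1$ and $m=m_p$}

We prove Theorem \ref{t3}, which contains case (iii). Here $m_2=-\frac n2(1-\rho)$. Let $\E_k$ denote averaging over dyadic cubes of side $2^{-k}$, and let $k_j=\lceil j\rho\rceil$. On each dyadic cube $q$ of side $2^{-k_j}$ define $U_jf=\sup_q|T_jf|$. We first note that
\begin{equation}\label{U2}
\|U_jf\|_2\lesssim\lambda^{m-m_2}\|f\|_2 .
\end{equation}
To see this, choose $x_q\in q$ with $|T_jf(x_q)|\ge\frac12\sup_q|T_jf|$. The amplitude equal to $e^{i(\phi(x_q,\xi)-\phi(x,\xi))}a(x_q,\xi)\widetilde\Psi(\xi/\lambda)$ for $x\in q$ lies in a bounded subset of $L^\infty S^m_\rho$, because $|x-x_q|\lesssim\lambda^{-\rho}$. Lemma \ref{l2} gives \eqref{U2}.

Let $0\le l\le k_j$, let $Q$ be a dyadic cube of side $r=2^{l-k_j}\le1$, and let $\|f\|_\infty\le1$. Split $f$ along $P_r^*(Q)$, which has measure $O(r)$. By \eqref{U2} and \eqref{ky},
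$$\frac1{|Q|}\int_QU_jf\lesssim\lambda^{m-m_2}r^{\frac{1-n}2}+\lambda^{m-m_\infty}2^{-l}\lesssim\lambda^{m-m_\infty}2^{-l/2}.$$
In the last step we used $m_2-m_\infty=\frac{(n-1)\rho}2$ and $n\ge2$.

Interpolate this with \eqref{U2} for the sublinear operator $\E_{k_j-l}U_j$. Since $U_jf=U_jf_j$ with $f_j=\widetilde\Psi(2^{-j}D)f$, we obtain
\begin{equation}\label{Up}
\|\E_{k_j-l}U_jf\|_p\lesssim2^{-\varepsilon l}\|f_j\|_p,\qquad\varepsilon=\tfrac12-\tfrac1p>0 .
\end{equation}

Let $G=\sum_jU_jf\in L^p$, and let $G^\sharp$ be its dyadic sharp function. On a dyadic cube of side $2^{-k}\le1$, the terms with $k_j\le k$ are constant. Each integer equals $k_j$ for only $O(1)$ indices $j$, since $\rho>0$. On cubes of side larger than $1$, the mean of $G$ is that of $\E_0G$. Therefore
$$G^\sharp\lesssim\mathcal M(\E_0G)+\sum_{l\ge1}\Big(\sum_{j:\,k_j\ge l}(\E_{k_j-l}U_jf)^p\Big)^{1/p}.$$
The Fefferman--Stein inequality and \eqref{Up} give
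$$\|G\|_p\lesssim\sum_j2^{-\varepsilon k_j}\|f_j\|_p+\Big(\sum_j\|f_j\|_p^p\Big)^{1/p}\lesssim\|f\|_p,$$
where the last step uses $p\ge2$. As $\sum_j|T_jf|\le G$, the proof is complete.

\section{Proof of the sufficiency in Theorem \ref{t2}}

If $m<m_1$, then $T_{\phi,a}$ is bounded on $L^1$ by Lemma \ref{low} and \eqref{kx}. Assume from now on that $m=m_1$, $\rho>0$, $\delta<1$ and $\kappa=0$.

\subsection{Case: $0<\rho<1$}

Fix $\gamma>0$. Let $\mathcal Q$ be the family of maximal dyadic cubes with
$$\int_Q|f|>\gamma\max\{\ell(Q),\ell(Q)^n\}.$$
By maximality, $\int_Q|f|\le2^n\gamma\ell(Q)$ for $Q\in\mathcal Q$ with $\ell(Q)\le1$. By Lemma \ref{geom}, the set $E=\bigcup_{Q\in\mathcal Q}P_{\ell(Q)}(Q)$ has measure $O(\|f\|_1/\gamma)$.

For each $j\ge1$ write $f=b_j+g_j$, where $b_j$ is the restriction of $f$ to the union of the cubes $Q\in\mathcal Q$ with $\ell(Q)>\lambda^{-\rho}$. Since $\rho>0$, \eqref{kx} gives
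\begin{equation}\label{bad}
\sum_j\|T_jb_j\|_{L^1(E^c)}\lesssim\sum_{Q\in\mathcal Q}\ \sum_{j:\,\lambda^\rho\ell(Q)>1}\frac1{\lambda^\rho\ell(Q)}\int_Q|f|\lesssim\|f\|_1 .
\end{equation}

Since $\kappa=0$, we have $m=\frac{\rho-n}2-\frac n2(\delta-\rho)_+$. Theorem A with $p=2$ shows that $T_{\phi,a}(1-\Delta)^{(n-\rho)/4}$ is bounded on $L^2$. Hence
$$\Big\|\sum_jT_jg_j\Big\|_2^2\lesssim\sum_j\lambda^{\rho-n}\|\Psi_j(D)g_j\|_2^2\lesssim\sum_j\lambda^\rho\sum_{\ell(q)=1/\lambda}\Big(\int_q|g_j|\Big)^2 .$$
Here $q$ runs over dyadic cubes, and the last step uses the rapid decay of the kernel of $\Psi_j(D)$.

If $q$ lies in no cube of $\mathcal Q$, then $\int_q|f|\le\gamma/\lambda$. If $q\subset Q\in\mathcal Q$, then $g_j$ vanishes on $q$ unless $\lambda^\rho\ell(Q)\le1$. In that case
$$\sum_{q\subset Q}\Big(\int_q|f|\Big)^2\le\Big(\int_Q|f|\Big)^2\lesssim\gamma\,\ell(Q)\int_Q|f|.$$
Since $0<\rho<1$, it follows that
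\begin{equation}\label{good}
\Big\|\sum_jT_jg_j\Big\|_2^2\lesssim\gamma\|f\|_1\sum_j\lambda^{\rho-1}+\gamma\sum_{Q\in\mathcal Q}\ \sum_{j:\,\lambda^\rho\ell(Q)\le1}\lambda^\rho\ell(Q)\int_Q|f|\lesssim\gamma\|f\|_1 .
\end{equation}
The bound on $|E|$, \eqref{bad}, \eqref{good} and Chebyshev's inequality give the weak type $(1,1)$.

\subsection{Case: $\rho=1$}

If $n=1$, split $\sum_jT_j$ according to the sign of $\xi$. After the change of variable $x\mapsto\partial_\xi\phi(x,\pm1)$, each part is a PDO with symbol in $S^0_{1,\delta}$. As $\delta<1$, it is a Calder\'on--Zygmund operator.

Let $n\ge2$. We deduce the result from Theorem D, first localizing as in \cite{CR21}. By \eqref{kx}, the kernel $\sum_j|K_j|\mathbf 1_{\{d\ge1\}}$ defines a bounded operator on $L^1$. If $x$ lies in the unit cube centered at $x_0\in\Z^n$ and $d(x,y)<1$, then $y$ lies in a ball of fixed radius about $y_0=\nabla_\xi\phi(x_0,e_n)$. These balls have bounded overlap. The phases $\phi(x+x_0,\xi)-y_0\cdot\xi$ obey uniform bounds on compact sets. So we may assume that $a$ vanishes for $x$ outside a fixed ball. Take $\zeta\in C_c^\infty$ equal to $1$ on that ball.

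Expanding $a_j(x,\lambda\,\cdot)$ in a Fourier series on $[-\pi,\pi]^n$, we get
$$T_jf=\sum_{k\in\Z^n}c_{j,k}\,T_{j,k}f,\qquad|c_{j,k}(x)|\le C_N(1+|k|)^{-N},$$
where $T_{j,k}$ has the amplitude $\zeta(x)\lambda^me^{ik\cdot\xi/\lambda}\widetilde\Psi(\xi/\lambda)$. For any signs, $\sum_j\pm T_{j,k}$ has an amplitude in $S^{(1-n)/2}_{1,0}$, with seminorms bounded by powers of $1+|k|$. Theorem D, \eqref{kol} and Khintchine's inequality give
$$\int_E\Big(\sum_j|T_{j,k}f|^2\Big)^{1/4}\lesssim(1+|k|)^C|E|^{1/2}\|f\|_1^{1/2}.$$
Summing in $k$ and using \eqref{kol} again, we find
\begin{equation}\label{sqf}
\Big\|\Big(\sum_j|T_jf|^2\Big)^{1/2}\Big\|_{L^{1,\infty}}\lesssim\|f\|_1 .
\end{equation}

By Euler's identity, $|\nabla_x\phi|\approx|\xi|$. Choose $\vartheta\in C_c^\infty(\R^n\setminus\{0\})$ equal to $1$ on a large annulus, and put $u_j=\vartheta(D/\lambda)T_jf$. Suppose that $\eta/\lambda$ lies outside this annulus. Each integration by parts in $\int e^{i(\phi(x,\xi)-x\cdot\eta)}x^\beta a_j(x,\xi)\,dx$ then gains $(\lambda+|\eta|)^{\delta-1}$. So $\widehat{T_jf}$ and its derivatives are $O((\lambda+|\eta|)^{-N}\|f\|_1)$ at such $\eta$, for every $N$. Consequently $\|T_jf-u_j\|_1\lesssim2^{-j}\|f\|_1$. Now \eqref{sqf} and Lemma \ref{sq} complete the proof.

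\section{Proof of the necessity in Theorems \ref{t1} and \ref{t2}}

Fix a phase, and suppose that \eqref{main} holds for every $a\in S^m_{\rho,\delta}$ with compact support in $x$. Apply the Banach--Steinhaus theorem to the continuous linear maps $a\mapsto T_{\phi,a}f|_{B_{10}}$, $\|f\|_{h^p}\le1$, on the Fr\'echet space $S^m_{\rho,\delta}$. It gives
\begin{equation}\label{unif}
\|T_{\phi,a}f\|_{L^p(B_{10})}\lesssim\|f\|_{h^p}\quad\text{uniformly for $a$ in a bounded subset of }S^m_{\rho,\delta}.
\end{equation}
The same holds for the weak type $(1,1)$. So it suffices to test bounded families of amplitudes.

\subsection{Wave packets and the basic construction}

Write $x=(x',x_n)$; primed variables are absent if $n=1$. Let $\varphi$ be real, smooth away from $0$, homogeneous of degree one, and equal to $-|\xi'|^2/(2\xi_n)$ for $|\xi'|\le10\xi_n$. If $n=1$, let $\varphi=0$. Unless stated otherwise, the phase is
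$$\phi(x,\xi)=x\cdot\xi+\varphi(\xi).$$

Fix a smooth $\chi\ge0$ with $\chi(0)>0$ and sufficiently small support in $B_{1/10}$. Now $\lambda$ denotes a large real parameter. For $\theta$ in
$$\Gamma_\lambda=\{\lambda\le\theta_n\le2\lambda,\ |\theta'|\le4\theta_n\}$$
set
$$\chi_\theta(\xi)=\chi(\lambda^{-\rho}(\xi-\theta)),\qquad u_\theta(x)=\int e^{i\phi(x,\xi)}\chi_\theta(\xi)\,d\xi .$$
We also put
\begin{gather*}
t(x)=x_n+\tfrac12|x'|^2,\qquad D_\theta(x)=\lambda^\rho|t(x)|+\lambda^\sigma|x'-\theta'/\theta_n|,\\
H=\lambda^{\rho+(n-1)\rho_0},\qquad\Lambda=\lambda^{n(1-\rho)-(n-1)\sigma}.
\end{gather*}
Note that $H^2\Lambda=\lambda^{n+\rho}$.

\begin{lemma}\label{packet}
There is $c\in(0,\frac12)$ such that, for large $\lambda$ and $\theta\in\Gamma_\lambda$,
$$|u_\theta|\le C_NH(1+D_\theta)^{-N}\ \text{ for every }N,\qquad|u_\theta|\gtrsim H\ \text{ where }D_\theta\le2c .$$
\end{lemma}

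\begin{proof}
Put $\eta=\theta'/\theta_n$ and substitute $\xi=\theta+\lambda^\rho v$.

Let $\rho\le\frac12$, so that $\sigma=\rho$ and $H=\lambda^{n\rho}$. With $x_\theta=-\nabla\varphi(\theta)=(\eta,-\frac12|\eta|^2)$, we have
$$|u_\theta(x)|=H\Big|\int e^{i\lambda^\rho(x-x_\theta)\cdot v+iq(v)}\chi(v)\,dv\Big|.$$
The Taylor remainder $q$ is bounded in $C^\infty$ and is $O(|v|^2)$. The upper bound follows from $1+D_\theta\lesssim(1+\lambda^\rho|x-x_\theta|)^2$. If $D_\theta\le2c$, then $\lambda^\rho|x-x_\theta|\lesssim c$. The whole phase is then small on the support of $\chi$, which gives the lower bound.

Let $\rho>\frac12$, so that $\sigma=1-\rho$. We have $\phi=\xi_nt(x)-|\xi'-\xi_nx'|^2/(2\xi_n)$. Thus the integral in $v'$ is a free Schr\"odinger evolution of $\chi(\cdot,v_n)$, and
$$u_\theta(x)=C_nH\int e^{i\xi_nt(x)}(\xi_n/\lambda)^{\frac{n-1}2}\,(e^{-is\Delta'}\chi)(w,v_n)\,dv_n,$$
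where
$$C_n\ne0,\qquad s=\tfrac12\xi_n\lambda^{-2\rho},\qquad w=\lambda^{-\rho}\xi_n(x'-\eta)+v_n\eta .$$
Here $s=O(\lambda^{1-2\rho})$, so $e^{-is\Delta'}\chi$ and its $s$-derivatives are bounded in the Schwartz class. Also $|\partial_{v_n}w|=|x'|\lesssim1+|w|\approx1+\lambda^\sigma|x'-\eta|$. Integration by parts in $v_n$ gives the upper bound. If $D_\theta\le2c$, the modulus of the integral is
$$\int(\xi_n/\lambda)^{\frac{n-1}2}\chi(v_n\eta,v_n)\,dv_n+O(c+\lambda^{1-2\rho}),$$
which is bounded below for small $c$ and large $\lambda$.
\end{proof}

For a finite set $Y\subset\R^n$, let $\mu_Y$ be its counting measure, and put
$$F_{\lambda,Y}(x)=\lambda^\rho\,\#\{y\in Y:|t(x-y)|\le c\lambda^{-\rho}\}.$$

\begin{lemma}\label{block}
There is a constant $C_0\ge1$ with the following property. Let
$$Y\subset(s_1\Z^{n-1}\times s_2\Z)\cap\{|y|\le\lambda^{\delta-1}\},\qquad s_1\ge C_0\lambda^{-\sigma},\quad s_2\ge C_0\lambda^{-\rho},$$
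with $Y=\{0\}$ if $\delta<\rho$. Then there are finitely many amplitudes $a_\tau$, supported in $\lambda/2\le|\xi|\le10\lambda$, such that the sums $\sum_\tau\pm a_\tau$ are bounded in $S^m_{\rho,\delta}$ uniformly in $\lambda$, $Y$ and the signs, and
\begin{equation}\label{lower}
\Big(\sum_\tau|T_{\phi,a_\tau}\mu_Y(x)|^2\Big)^{1/2}\gtrsim\lambda^{m-m_1}F_{\lambda,Y}(x),\qquad|x'|\le1 .
\end{equation}
If $\delta=1$, there is only one amplitude $a_\tau$, and $T_{\phi,a_\tau}\mu_Y\ge0$.
\end{lemma}

\begin{proof}
Let $\theta$ run over $\Gamma_\lambda\cap\frac cn\lambda^\rho\Z^n$, and put $v_\theta=\sum_{y\in Y}u_\theta(\cdot-y)$. For fixed $x$ and $\theta$, the points
$$\big(\lambda^\sigma(x'-y'-\theta'/\theta_n),\ \lambda^\rho t(x-y)\big),\qquad y\in Y,$$
are $C_0$-separated. If $C_0$ is large, Lemma \ref{packet} therefore gives
\begin{equation}\label{v}
H^2\,\#\{y\in Y:D_\theta(x-y)\le2c\}\lesssim|v_\theta(x)|^2\lesssim H^2 .
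\end{equation}
Let $|x'|\le1$, and let $y$ be counted by $F_{\lambda,Y}(x)$. There are $\approx\lambda^{1-\rho}$ values of $\theta_n$. For each of them, $\gtrsim\lambda^{(n-1)(1-\sigma-\rho)}$ values of $\theta'$ satisfy $|\theta'-\theta_n(x'-y')|\le c\lambda^{1-\sigma}$. So $D_\theta(x-y)\le2c$ for $\gtrsim\Lambda$ points $\theta$.

If $\delta<\rho$, take the amplitudes $\lambda^m\chi_\theta$. Where $F_{\lambda,\{0\}}\ne0$, the left side of \eqref{lower} is $\gtrsim\lambda^mH\Lambda^{1/2}=\lambda^{m-m_1+\rho}$, as required.

Let $\delta\ge\rho$. Let $\tau(\theta)$ be a point of $\lambda^\delta\Z^n$ nearest to $\theta$ if $\delta<1$, and let $\tau(\theta)=0$ if $\delta=1$. Define
$$a_\tau(x,\xi)=\frac{\lambda^m}H\sum_{\tau(\theta)=\tau}e^{ix\cdot\tau}\,\overline{v_\theta(x)}\,\chi_\theta(\xi).$$
The function $H^{-1}e^{ix\cdot\tau(\theta)}\overline{v_\theta}$ is bounded and has spectrum in $B_{C\lambda^\delta}$. Bernstein's inequality and the bounded overlap of the $\chi_\theta$ give the symbol estimates. Moreover,
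$$T_{\phi,a_\tau}\mu_Y=\frac{\lambda^m}He^{ix\cdot\tau}\sum_{\tau(\theta)=\tau}|v_\theta|^2 .$$

Since $|y|\le\lambda^{\delta-1}$, all the points $\theta$ counted above lie within $O(\lambda^{1-\sigma}+\lambda^\delta)$ of the segment $\{s(x',1):\lambda\le s\le2\lambda\}$. The number of values of $\tau$ that they produce is
$$\lesssim\lambda^{1-\delta+(n-1)(1-\sigma-\delta)_+}=\Lambda\lambda^{\kappa-n(\delta-\rho)}.$$
By \eqref{v} and the Cauchy--Schwarz inequality over these $\tau$, the left side of \eqref{lower} is
$$\gtrsim\lambda^mH\Lambda^{1/2}\lambda^{\frac{n(\delta-\rho)-\kappa}2}\lambda^{-\rho}F_{\lambda,Y}(x)=\lambda^{m-m_1}F_{\lambda,Y}(x).$$
This proves the lemma.
\end{proof}

For $\lambda^{-\sigma}\le R\le1$ we will use the sets
\begin{align*}
Y(\lambda,R)&=(C_0\lambda^{-\sigma}\Z^{n-1}\times C_0\lambda^{-\rho}\Z)\cap B_R,\\
E_R&=\{x:|x'|\le1,\ |t(x)|\le4R\}.
\end{align*}
Note that $|t(x-y)-t(x)|\le3R$ for $|x'|\le1$ and $|y|\le R$. So for $Y=Y(\lambda,R)$ and $\lambda'\ge\lambda$,
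\begin{equation}\label{count}
\#Y\approx R^n\lambda^{\rho+(n-1)\sigma},\qquad|E_R|\approx R,\qquad\int_{E_R}F_{\lambda',Y}\approx\#Y .
\end{equation}

\subsection{Case: $0<p\le2$}

Take $\beta$ with $\widehat\beta\in C_c^\infty(\{\frac14<|\xi|<16\})$ equal to $1$ for $\frac12\le|\xi|\le10$. Put $f=\lambda^n\beta(\lambda\,\cdot)*\mu_Y$. Then $T_{\phi,a_\tau}f=T_{\phi,a_\tau}\mu_Y$.

First let $Y=\{0\}$, so that $\|f\|_{h^p}\lesssim\lambda^{n-n/p}$. By \eqref{unif}, Khintchine's inequality and \eqref{lower},
$$\lambda^{m-m_1+\rho-\rho/p}\lesssim\lambda^{n-n/p}.$$
Hence $m\le m_1-(n-\rho)(\frac1p-1)$. This is $m\le m_p$ if $p\le1$ or $\kappa=0$.

Next let $1<p\le2$, and suppose that $\kappa>0$ or $\delta=1$. Take $R=\lambda^{\delta-1}$ and $Y=Y(\lambda,R)$, so that $\#Y\approx R\lambda^{\rho+\kappa}$. Since $Y$ is $\lambda^{-1}$-separated, $\|f\|_p\lesssim(\#Y)^{1/p}\lambda^{n-n/p}$. Let $S$ be the left side of \eqref{lower}. By \eqref{count},
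\begin{equation}\label{ratio}
\frac{\|S\|_{L^p(E_R)}}{\|f\|_p}\gtrsim\frac{R^{\frac1p-1}}{\|f\|_p}\int_{E_R}S\gtrsim\lambda^{m-m_1-(n-\rho-\kappa)(1-\frac1p)}=\lambda^{m-m_p}.
\end{equation}
So again $m\le m_p$.

Now let $\delta=1$, $1<p\le2$ and $m=m_p$. Carry out the last construction for $\lambda_k=64^k\lambda_0$, $1\le k\le M$, with $\lambda_0$ large. After normalization, \eqref{ratio} gives amplitudes $a^{(k)}$ and functions $f_k$ with
$$\|f_k\|_p=1,\qquad T_{\phi,a^{(k)}}f_k\ge0,\qquad\int_{E_1}T_{\phi,a^{(k)}}f_k\gtrsim1 .$$
Different $k$ occupy disjoint annuli in $\xi$. So $a=\sum_ka^{(k)}$ is bounded in $S^m_{\rho,1}$, and $f=\sum_kf_k$ satisfies $\int_{E_1}T_{\phi,a}f\gtrsim M$. By Littlewood--Paley theory, $\|f\|_p\lesssim M^{1/p}$. This contradicts \eqref{unif} as $M\to\infty$.

\subsection{Case: $2<p<\infty$}

Let $\Theta_\lambda=\Gamma_\lambda\cap\lambda^\rho\Z^n$, so that $\#\Theta_\lambda\approx\lambda^{n(1-\rho)}$. Take $\widetilde\chi\in C_c^\infty(B_{1/4})$ equal to $1$ on $B_{1/10}$, and define $\widetilde\chi_\theta$ like $\chi_\theta$.

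The function $\sum_{\theta\in\Theta_\lambda}|u_\theta|^2$ is $O(H^2\Lambda)=O(\lambda^{n+\rho})$ by Lemma \ref{packet}. Its integral is $O(\lambda^n)$ by Plancherel's theorem. So Khintchine's inequality provides signs $\epsilon_\theta$ such that $f=\sum_\theta\epsilon_\theta u_\theta$ satisfies
$$\|f\|_p\lesssim\lambda^{\frac{n+\rho}2-\frac\rho p}.$$

Put $\bar\delta=\max\{\rho,\delta\}$, and let $\tau(\theta)$ be a point of $\lambda^{\bar\delta}\Z^n$ nearest to $\theta$. Thus $\tau(\theta)=\theta$ if $\delta\le\rho$. The amplitudes
$$a(x,\xi)=\lambda^m\sum_{\theta\in\Theta_\lambda}\epsilon_\theta e^{ix\cdot(\tau(\theta)-\theta)}\widetilde\chi_\theta(\xi)$$
are bounded in $S^m_{\rho,\delta}$. With the phase $\phi^-=x\cdot\xi-\varphi(\xi)$ we get
$$T_{\phi^-,a}f(x)=(2\pi)^n\lambda^{m+n\rho}\,\widehat\chi(-\lambda^\rho x)\sum_{\theta\in\Theta_\lambda}e^{ix\cdot\tau(\theta)}.$$
This has modulus $\gtrsim\lambda^{m+n}$ on a ball of radius $\approx1/\lambda$ about each point of $2\pi\lambda^{-\bar\delta}\Z^n\cap B_{\lambda^{-\rho}}$. There are $\approx\lambda^{n(\delta-\rho)_+}$ such points. So \eqref{unif} forces
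$$m+n-\frac np+\frac{n(\delta-\rho)_+}p\le\frac{n+\rho}2-\frac\rho p,$$
which is $m\le m_p$.

\subsection{The remaining critical cases of Theorem \ref{t1}}

We still have to exclude $m=m_p$, $\delta=1$ in two situations: $p>2$ with $n=1$ or $\rho=0$, and $p\le1$ with $n=\rho=1$. In both, $m_p=-\frac n2(1-\rho)$. We use a PDO of the kind constructed by Ching \cite{C72} and Rodino \cite{R76}.

Let $\widehat g=\chi$, $\lambda_k=64^k$ and $N_k=\#\Theta_{\lambda_k}$. Put
$$f=g\sum_{k=1}^MN_k^{-\frac12}\sum_{\theta\in\Theta_{\lambda_k}}\epsilon_\theta e^{ix\cdot\theta},\qquad
a=\sum_{k=1}^MN_k^{-\frac12}\sum_{\theta\in\Theta_{\lambda_k}}\epsilon_\theta e^{-ix\cdot\theta}\widetilde\chi_\theta(\xi).$$
Then $a$ is bounded in $S^{m_p}_{\rho,1}$, and $T_{x\cdot\xi,a}f=(2\pi)^nMg$.

If $p>2$, Khintchine's inequality gives signs with $\|f\|_p\lesssim M^{1/2}$. If $n=\rho=1$, then $N_k=2$, and $f$ has $O(M)$ nonzero Littlewood--Paley pieces, each $O((1+|x|)^{-N})$ for every $N$. Since $h^p=F^0_{p,2}$ \cite{Tr83}, again $\|f\|_{h^p}\lesssim M^{1/2}$. Both bounds contradict \eqref{unif}. Theorem \ref{t1} is proved.

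\subsection{Weak type: $m>m_1$, $\rho=0$ or $\kappa>0$}

Assume that the weak type $(1,1)$ holds for all $a\in S^m_{\rho,\delta}$. Suppose that one set $Y$ satisfies the hypotheses of Lemma \ref{block} for each $\lambda_k=64^k\lambda_0$, $1\le k\le M$. Write $F_k=F_{\lambda_k,Y}$.

Define $f$ by $\widehat f(\xi)=\Psi_0(\xi/(10\lambda_M))\widehat{\mu_Y}(\xi)$, so that $\|f\|_1\lesssim\#Y$. Add the amplitudes of all $M$ scales with independent random signs. By \eqref{kol}, Khintchine's inequality and \eqref{lower},
\begin{equation}\label{test}
\int_E\Big(\sum_{k=1}^M\lambda_k^{2(m-m_1)}F_k^2\Big)^{1/4}\lesssim(|E|\,\#Y)^{1/2},\qquad E\subset E_1 .
\end{equation}
Taking $M=1$, $Y=\{0\}$ and $E=E_1\cap\{F_1\ne0\}$ gives $m\le m_1$.

Let $m=m_1$. By H\"older's inequality, $(\sum_kF_k^2)^{1/4}\ge M^{-3/4}\sum_kF_k^{1/2}$. So \eqref{test} fails for large $M$ if we can arrange that
\begin{equation}\label{flat}
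\int_EF_k^{1/2}\gtrsim(|E|\,\#Y)^{1/2},\qquad1\le k\le M,
\end{equation}
with a constant independent of $M$. If $\rho=0$, this holds with $Y=\{0\}$ and $E=E_1$.

If $\kappa>0$, take $R=\lambda_M^{\delta-1}$, $Y=Y(\lambda_0,R)$ and $E=E_R$. Since $\kappa>0$, we can choose $\lambda_0$ so large, depending on $M$, that $R\ge\lambda_0^{-\sigma}$ and $\#Y\ge R\lambda_M^\rho$.

We estimate $\int_EF_k^2$ by intersecting the slabs $\{|x'|\le1,\ |t(x-y)|\le c\lambda_k^{-\rho}\}$. We have
$$t(x-y)-t(x-\tilde y)=\tilde y_n-y_n+(\tilde y'-y')\cdot\big(x'-\tfrac12(y'+\tilde y')\big).$$
Hence the slabs of distinct $y,\tilde y\in Y$ meet only if $y'\ne\tilde y'$ and $|y_n-\tilde y_n|\le3|y'-\tilde y'|$. Their intersection then has measure $O(\lambda_k^{-2\rho}/|y'-\tilde y'|)$. For given $y$ and $\tilde y'$, there are $O(\lambda_0^\rho|y'-\tilde y'|)$ such values of $\tilde y_n$. Therefore
$$\int_EF_k^2\lesssim\#Y\,\big(\lambda_k^\rho+\lambda_0^\rho(R\lambda_0^\sigma)^{n-1}\big)\lesssim\frac{(\#Y)^2}R .$$
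Now \eqref{flat} follows from \eqref{count} and the inequality $\int_EF_k\le(\int_EF_k^{1/2})^{2/3}(\int_EF_k^2)^{1/3}$.

\subsection{Weak type: $\delta=1$ and $\rho>0$}

Let $m=m_1$. Fix a large integer $K$ and put $q=64^K$. For $1\le l\le M$ and $1\le k\le K$, set
$$\lambda_{l,k}=(C_064^kq^l)^{1/\rho},\qquad Y_l=\{(0,\nu q^{-l}):\nu=0,1,\dots,q^l\}.$$
Consecutive scales have ratio at least $64$. Let $a$ be the sum of the amplitudes that Lemma \ref{block} assigns to the pairs $(\lambda_{l,k},Y_l)$. It is bounded in $S^{m_1}_{\rho,1}$ uniformly in $K$ and $M$. Define $f$ by
$$\widehat f(\xi)=\sum_{l=1}^Mq^{-l}\Big(\Psi_0\Big(\frac\xi{10\lambda_{l,K}}\Big)-\Psi_0\Big(\frac{4\xi}{\lambda_{l,1}}\Big)\Big)\widehat{\mu_{Y_l}}(\xi).$$
Then $\|f\|_1\lesssim M$, uniformly in $K$.

The $l$-th cutoff equals $1$ on the supports of the amplitudes with index $l$, and it vanishes on the others. All contributions to $T_{\phi,a}f$ are nonnegative. So for $|x'|\le1$ and $0\le t(x)\le1$, \eqref{lower} gives
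$$T_{\phi,a}f(x)\gtrsim\sum_{l=1}^MZ(q^lt(x)),\qquad Z(s)=\sum_{k=1}^K64^k\,\mathbf 1_{\{\operatorname{dist}(s,\Z)\le cC_0^{-1}64^{-k}\}} .$$
The function $Z$ is bounded and $1$-periodic, with mean $2cK/C_0$. The map $s\mapsto qs\bmod1$ is ergodic, so $\frac1M\sum_lZ(q^ls)$ tends to this mean in $L^2([0,1])$ as $M\to\infty$.

For large $M$ we therefore have $T_{\phi,a}f\gtrsim KM$ on a subset of $E_1$ of measure $\gtrsim1$. The weak type $(1,1)$ would give $KM\lesssim M$, which is false for large $K$. Theorem \ref{t2} is proved.

\section{Appendix A: proof of Lemma \ref{low}}

Let $z=z_{e_n}(x,y)$ and $h=\phi(x,\xi)-\xi\cdot\nabla_\xi\phi(x,e_n)$. Admissibility gives $|\partial_\xi^\alpha h|\lesssim|\xi|^{1-|\alpha|}$ for all $\alpha$. Write
$$K_0=\int e^{iz\cdot\xi}a_0\,d\xi+\int e^{iz\cdot\xi}(e^{ih}-1)a_0\,d\xi .$$
The first term decays rapidly in $z$. In the second, a smooth dyadic piece with $|\xi|\approx2^{-k}$ contributes $O(2^{-k(n+1)}(1+2^{-k}|z|)^{-n-2})$. Hence $|K_0|\lesssim(1+|z|)^{-n-1}$, and Schur's test settles $1\le p\le\infty$.

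Let $p\le1$ and $f_0=\Psi_0(D/2)f$, so that $T_0f=T_0f_0$. Let $s_k$ be the supremum of $|f_0|$ on $k+[0,1]^n$, $k\in\Z^n$. The Plancherel--P\'olya inequality \cite{Tr83} gives $\sum_ks_k^p\lesssim\|f\|_{h^p}^p$. Also
$$|T_0f(x)|^p\lesssim\sum_ks_k^p\,(1+|z_{e_n}(x,k)|)^{-(n+1)p}.$$
Integrate over $\R^n$ if $p>\frac n{n+1}$, and over the compact $x$-support of $a$ otherwise.

\section{Appendix B: proof of Lemma \ref{sq}}

Let $u_j^*(x)=\sup_y(1+2^j|x-y|)^{-2n}|u_j(y)|$ and $G=(\sum_j(u_j^*)^2)^{1/2}$. Peetre's inequality \cite{Tr83} gives $u_j^*\lesssim\mathcal M(|u_j|^{1/2})^2$. The Fefferman--Stein maximal inequality holds on $L^{2,\infty}(\ell^4)$ by interpolation. So it suffices to bound $\|\sum_ju_j\|_{L^{1,\infty}}$ by $\|G\|_{L^{1,\infty}}$.

Choose $\psi\in C_c^\infty(B_1)$ with mean zero and with $\widehat\psi\ne0$ on $\{C^{-1}\le|\xi|\le C\}$. Put $\psi_j=2^{jn}\psi(2^j\cdot)$. Dividing by $\widehat{\psi_j}$, we can write $u_j=\psi_j*v_j$, where $|v_j(y)|\lesssim u_j^*(x)$ for $|x-y|\le2^{1-j}$.

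Fix $\gamma>0$. Let $\Omega=\{G>\gamma\}$ and $\Omega^*=\{\mathcal M\mathbf 1_\Omega>\frac12\}$, so that $|\Omega^*|\lesssim\|G\|_{L^{1,\infty}}/\gamma$. Let $X_j$ be the $2^{-j}$-neighborhood of $\R^n\setminus\Omega^*$. Outside $\Omega^*$ we have $u_j=\psi_j*(\mathbf 1_{X_j}v_j)$. For $y\in X_j$, a fixed proportion of the ball $y+B_{2^{1-j}}$ lies outside $\Omega$. Since $\sum_j|\widehat{\psi_j}|^2\lesssim1$, Plancherel's theorem gives
$$\int_{\R^n\setminus\Omega^*}\Big|\sum_ju_j\Big|^2\lesssim\sum_j\int_{X_j}|v_j|^2\lesssim\int_{\R^n\setminus\Omega}G^2\lesssim\gamma\|G\|_{L^{1,\infty}}.$$
The lemma follows from Chebyshev's inequality.

\end{document}
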